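# SPACES AND IONADS FROM COMONADS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fairbanks, Carlson, and Spivak identify topological spaces with the density comonads on $\mathbf{Set}$ of diagrams of subsets. We extend this theorem to every elementary topos, and we determine exactly the toposes in which it holds without modification. The proof rests on a recognition principle: a comonad on $\mathbf{Set}$ with points $X$ is topological if and only if its canonical map from the comonad $X\times(-)^X$ is surjective. This also gives a necessary and sufficient condition for an arbitrary diagram of sets to generate a topological space.

We then strengthen their theorem that small categories are coreflective among comonads on $\mathbf{Set}$. Every comonad on $\mathbf{Set}$, accessible or not, has an underlying bounded ionad, and so an underlying Grothendieck topos. Boundedness can be dropped from this coreflection precisely when every left exact endofunctor of $\mathbf{Set}$ is accessible. That statement is independent of the usual axioms, relative to large cardinals.

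# Introduction

A comonad $C$ on $\mathbf{Set}$ can be read as a space, with $C1$ as its set of points and $CA$ as its set of germs of $A$-valued functions. This point of view is developed in [FCS]. We take up two questions from that work: which comonads are classical spaces, and how well classical spaces approximate the others.

## Topological spaces

The characterization in [FCS, §1.2] says that a comonad on $\mathbf{Set}$ comes from a topological space if and only if it is the density comonad of *some* diagram of subsets. Its proof uses Trnková's theorem that endofunctors of $\mathbf{Set}$ preserve nonempty finite intersections, which is special to $\mathbf{Set}$. It does not decide whether a *given* diagram generates a space, since diagrams of other kinds sometimes do.

We use instead the canonical map
$$\theta_A\colon X\times A^X\longrightarrow CA,\qquad X=C1,$$
which takes the germ of a globally defined function. Its kernel determines a topology on $X$ by a constructive argument. We call $C$ *flabby* when $\theta_A$ is epic for every injective object $A$.

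In any elementary topos, internal topological spaces turn out to be the flabby strong comonads that preserve coreflexive equalizers. Equivalently, they are obtained from density comonads of diagrams of subobjects by universally forcing that preservation (Theorem 1.6). The forcing step is redundant exactly when all pointed objects of the topos are internally injective (Theorem 1.7). This holds in $\mathbf{Set}$, where we recover the theorem of [FCS] and obtain an exact criterion for arbitrary diagrams (Corollary 1.8). It fails already in the Sierpinski topos.

## Ionads

Between small categories and arbitrary comonads lie Garner's ionads [G1], the comonads that preserve pullbacks. The accessible ones are called *bounded*, and their coalgebras form Grothendieck toposes. Garner proved that small categories are coreflective among bounded ionads, and [FCS, §3.1] extends this to all comonads on $\mathbf{Set}$.

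The underlying category can forget a great deal: that of the real line is discrete. We show that the coreflection factors through a coreflection onto bounded ionads, which fixes every topological space (Theorem 2.3). No size hypothesis is placed on the comonad. One would next like a coreflection onto all ionads. We prove that this exists if and only if every left exact functor $\mathbf{Set}\to\mathbf{Set}$ is accessible (Theorem 2.6).

## Outline and contributions

Part I concerns spaces and Part II concerns ionads. Each opens with background. The appendix contains counterexamples.

Several ingredients are due to others. Topologies on coalgebras, and presentations of bounded functors as quotients of functors $X\times(-)^M$, appear in Gumm and Schröder [GS]. The condition in Theorem 1.7 is an internal analogue of one studied by Linton and Paré [LP]. Garner [G2] associates a category to each accessible comonad. The use of reduced powers to study left exact functors follows Blass [B], and the set-theoretic status of their accessibility is due to Reiterman [R] and to Adámek, Koubek, and Trnková [AKT]. Reflecting a *small* functor into left exact functors is standard; the point of Proposition 2.2 is that the functor may be large.

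# Part I: Spaces

## Background

Let $\mathbf S$ be an elementary topos. We reason in its internal language, without choice or excluded middle.

A *strong* endofunctor is an $\mathbf S$-enriched one, so it acts on internal functions $g\in B^A$. A *strong* transformation is natural with respect to such $g$. All comonads and comonad maps in this part are strong. On $\mathbf{Set}$ this is automatic.

As in [FCS], a functor is *crude* if it preserves coreflexive equalizers. Crude functors compose. They preserve monomorphisms, each of which is the equalizer of its cokernel pair. A *crude reflection* of a comonad is an initial comonad map from it to a crude comonad.

Let $LA$ be the object of subsets of $A$ with at most one element, and let $\eta_A(a)=\{a\}$. This is the partial map classifier [J, A2.4]. It is a strong functor, each $LA$ is injective, and $A$ is injective if and only if $\eta_A$ has a retraction $r$. In that case an internal function $f$ into $A$ extends along any internal injection $m$, by the formula $y\mapsto r\{f(w)\mid m(w)=y\}$. The diagram
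$$A\xrightarrow{\ \eta_A\ }LA\rightrightarrows LLA \tag{1}$$
with parallel arrows $L\eta_A$ and $\eta_{LA}$ is a coreflexive equalizer. The common retraction is union.

**Lemma I.1.** *Let $F$ and $D$ be strong endofunctors with $D$ crude. Every strong transformation $\alpha\colon F\Rightarrow D$ defined on injective objects extends uniquely to all objects.*

*Proof.* Since $D$ preserves (1), there is a unique $\alpha_A$ with $D\eta_A\circ\alpha_A=\alpha_{LA}\circ F\eta_A$. Naturality forces this definition, and it agrees with the given map when $A$ is injective. For $g\in B^A$ we have
$$D\eta_B\circ Dg\circ\alpha_A=D(Lg)\circ\alpha_{LA}\circ F\eta_A=\alpha_{LB}\circ F(Lg)\circ F\eta_A=D\eta_B\circ\alpha_B\circ Fg.$$
Now cancel the monomorphism $D\eta_B$. ∎

A *diagram* $P$ is a copresheaf on an internal category. We write $\pi_U\colon P(U)\to|P|$ for its colimit cocone. It is a *diagram of subobjects* if, internally, every $\pi_U$ is injective.

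The *density comonad* $\langle P\rangle$ sends $A$ to the object of triples $(U,\ u\in P(U),\ f\colon P(U)\to A)$, modulo the equivalence relation generated by
$$[f\circ P(i)]_u=[f]_{P(i)u}.$$
Its structure is given by
$$\langle P\rangle(g)[f]_u=[gf]_u,\qquad \varepsilon[f]_u=f(u),\qquad \delta[f]_u=[v\mapsto[f]_v]_u,$$
and $\langle P\rangle1=|P|$. Over $\mathbf{Set}$ these formulas describe $\operatorname{Lan}_PP$ whenever it exists, even for large diagrams [FCS, §I.3].

A *space* is an object $X$ with a subobject of $\Omega^X$ closed under finite intersections and arbitrary unions. Its *germs comonad* $X^\circ$ is the density comonad of its poset of opens. Two germs are equal exactly when they are based at the same point and agree on an open neighborhood of it. It follows that $X^\circ$ preserves pullbacks, and in particular is crude. A comonad is *topological* if it is isomorphic to a germs comonad.

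## 1. Spaces

### 1.1 Topologies from global germs

Fix a comonad $C$, and put $X=C1$. The component $\delta_1$ is a map $X\to CX$. For $x\in X$ and $f\in A^X$ define
$$\theta(x,f)=C(f)(\delta_1x)\in CA.$$
Naturality and the comonad laws give
$$\begin{aligned}C(g)\theta(x,f)&=\theta(x,gf),& C(!)\theta(x,f)&=x,\\ \varepsilon\theta(x,f)&=f(x),& \delta\theta(x,f)&=\theta(x,\ y\mapsto\theta(y,f)).\end{aligned}\tag{2}$$
Thus $\theta$ is a comonad map from the indiscrete (or store) comonad $X\times(-)^X$ to $C$, and it is the identity on points. When $C=\langle P\rangle$, the formula for $\delta$ yields
$$\theta(\pi_Uu,f)=[f\pi_U]_u.\tag{3}$$

**Definition 1.1.** The comonad $C$ is *flabby* if $\theta_A\colon X\times A^X\to CA$ is epic for every injective $A$.

Write $f\sim_xg$ for $\theta(x,f)=\theta(x,g)$. Let $\mathcal N_x$ consist of the subsets $W\subseteq X$ with $\chi_W\sim_x\top$, where $\chi_W\colon X\to\Omega$ is the characteristic function.

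**Lemma 1.2.** *Let $f,g\in A^X$ and $W=\{y\mid f(y)=g(y)\}$.*

1. *If $f\sim_xg$ and $h\in B^{X\times A}$, then $h(-,f(-))\sim_xh(-,g(-))$.*
2. *If $f\sim_xg$, then $W\in\mathcal N_x$.*
3. *If $A$ is injective and $W\in\mathcal N_x$, then $f\sim_xg$.*

*Proof.* By (2), the function $C(h\circ\langle C(!),\varepsilon\rangle)\circ\delta_A$ sends $\theta(x,f)$ to $\theta(x,h(-,f(-)))$. This proves the first claim. The second follows by taking $h(y,a)$ to be the truth value of $a=g(y)$.

For the third, let $r$ be a retraction of $\eta_A$, and define $h\colon X\times\Omega\to A$ by
$$h(y,p)=r\big(\{f(y)\mid p=\chi_W(y)\}\cup\{g(y)\mid p=\top\}\big).$$
The displayed union has at most one element, because if both conditions hold then $y\in W$. We have $h(y,\chi_W(y))=f(y)$ and $h(y,\top)=g(y)$. Apply the first claim to $\chi_W\sim_x\top$. ∎

**Proposition 1.3.** *The subsets $W$ such that $W\in\mathcal N_x$ for all $x\in W$ form a topology on $X$, whose neighborhood filter at $x$ is $\mathcal N_x$.*

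*Proof.* Clearly $X\in\mathcal N_x$. Let $W\in\mathcal N_x$. Applying $\varepsilon$ gives $x\in W$. For any $V\subseteq X$, Lemma 1.2(1) with $h(y,p)=p\wedge\chi_V(y)$ gives $\chi_{V\cap W}\sim_x\chi_V$. Hence $V\in\mathcal N_x$ if and only if $V\cap W\in\mathcal N_x$. So $\mathcal N_x$ is a filter, and the stated subsets form a topology.

Put $W^\circ=\{y\mid W\in\mathcal N_y\}\subseteq W$. If $W\in\mathcal N_x$, applying $\delta$ gives
$$(y\mapsto\theta(y,\chi_W))\sim_x(y\mapsto\theta(y,\top)).$$
These two functions agree exactly on $W^\circ$, so $W^\circ\in\mathcal N_x$ by Lemma 1.2(2). Thus $W^\circ$ is open, and every member of $\mathcal N_x$ is a neighborhood of $x$. The converse holds by upward closure. ∎

We call this the *underlying space* of $C$.

**Proposition 1.4.** *If $C$ is flabby with underlying space $X$, then there is a crude reflection $\rho\colon C\to X^\circ$, invertible at injective objects. It is an isomorphism if and only if $C$ preserves the equalizers* (1).

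*Proof.* Let $q\colon X\times(-)^X\to X^\circ$ be the comonad map $q(x,f)=[f]_x$. For injective $A$, the map $q_A$ is epic because partial functions into $A$ extend. By (2), Lemma 1.2, and Proposition 1.3, it has the same kernel as the epimorphism $\theta_A$. So there are isomorphisms $\rho_A$ with $\rho_A\theta_A=q_A$, strongly natural in injective $A$.

Extend $\rho$ by Lemma I.1. The uniqueness in that lemma gives $\rho\theta=q$ everywhere. The two sides of each comonad map law for $\rho$ agree after precomposition with $\theta$, since $\theta$ and $q$ are comonad maps. They therefore agree at injectives. Their codomain is the crude functor $\mathrm{id}$ or $X^\circ X^\circ$, so they agree everywhere.

Given a comonad map $\phi\colon C\to D$ with $D$ crude, extend $\phi\rho^{-1}$ from injectives by Lemma I.1. This produces the unique $\phi'$ with $\phi'\rho=\phi$. It is a comonad map by the preceding argument, with $\rho$ in place of $\theta$.

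Finally, $\rho$ is invertible at $LA$ and $LLA$, and $X^\circ$ preserves (1). So $\rho_A$ is invertible if and only if $C$ preserves (1) at $A$. ∎

### 1.2 Recognizing spaces

For density comonads, flabbiness can be tested at a single object. Given a diagram $P$, let $E=\sum_UP(U)$, and define $\iota_U\colon P(U)\to LE$ by $\iota_U(u)=\{(U,u)\}$.

**Proposition 1.5.** *The comonad $\langle P\rangle$ is flabby if and only if, internally, for all $U$ and $u\in P(U)$ there is $s\colon|P|\to LE$ with $[\iota_U]_u=[s\pi_U]_u$.*

*This holds for every diagram of subobjects. The underlying topology is then generated by the images of the maps $\pi_U$.*

*Proof.* By (2) and (3), the condition says that each $[\iota_U]_u$ is in the image of $\theta_{LE}$. It is therefore necessary. Conversely, let $A$ be injective. Any $f\colon P(U)\to A$ extends along $\iota_U$ to some $f'\colon LE\to A$, and then
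$$[f]_u=\langle P\rangle(f')[\iota_U]_u=\theta(\pi_Uu,f's).$$

Now suppose each $\pi_U$ is injective. We may take $s$ to be an extension of $\iota_U$ along $\pi_U$. The image $W$ of $\pi_U$ is open by (3), since $\chi_W\pi_U=\top$.

Let $Y$ be $|P|$ with the topology generated by these images. Sending $[f]_u$ to the germ of $f\pi_U^{-1}$ at $\pi_Uu$ respects the defining relation, so it gives a map $\langle P\rangle\Omega\to Y^\circ\Omega$. This map takes $\theta(x,\chi_V)$ to the germ of $\chi_V$ at $x$. Hence every $V\in\mathcal N_x$ is a neighborhood of $x$ in $Y$, and the two topologies coincide. ∎

For an object $I$, the *constant coalgebra* on $I$ is $I\times X$ with structure map $(i,x)\mapsto\theta(x,\ y\mapsto(i,y))$. The coalgebra laws follow from (2). By subcoalgebras and quotients we mean coalgebra maps carried by monomorphisms and epimorphisms.

**Theorem 1.6.** *For a strong comonad $C$ on an elementary topos, the following are equivalent.*

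1. *$C$ is topological.*
2. *$C$ is crude and flabby.*
3. *$C$ is the crude reflection of the density comonad of a diagram of subobjects.*
4. *$C$ is crude, and every coalgebra is a quotient of a subcoalgebra of a constant coalgebra.*

*In* (3)*, the space is the one generated by the diagram as a subbasis.*

Condition (4) is the relative form of being localic.

*Proof.* A germs comonad is crude and is the density comonad of a diagram of subobjects. So it is its own crude reflection, and it is flabby by Proposition 1.5. Thus (1) implies (2) and (3). Proposition 1.4 gives (2) ⇒ (1). Together with Proposition 1.5, it also gives (3) ⇒ (1) and the final assertion.

For (1) ⇒ (4), let $h\colon E\to CE$ be a coalgebra. The coalgebra map $m=C(\eta_E)h\colon E\to CLE$ is monic because $\varepsilon m=\eta_E$. The epimorphism $\theta_{LE}$ is a coalgebra map from the constant coalgebra on $(LE)^X$, being the transpose of evaluation. Since $C$ preserves pullbacks, the pullback of $m$ along $\theta_{LE}$ is a subcoalgebra of this constant coalgebra. It maps onto $E$.

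For (4) ⇒ (2), let $A$ be injective, and let $e\colon U\to CA$ be a quotient map from a subcoalgebra $U\subseteq I\times X$. Extend $\varepsilon e$ to $k\colon I\times X\to A$. The transpose of $k$ is $(i,x)\mapsto\theta(x,k(i,-))$, and it restricts to $e$ on $U$. Hence $\theta_A$ is epic. ∎

We next determine when crudeness may be omitted.

**Theorem 1.7.** *For an elementary topos, the following are equivalent.*

1. *For every object $B$ with a global element, it holds internally that $\eta_B$ has a retraction.*
2. *Every flabby comonad is topological.*
3. *The density comonad of every diagram of subobjects is topological.*

*They hold in every Boolean topos.*

*Proof.* Assume (1), and let $C$ be flabby. We show that $C$ preserves the equalizer (1) at each object $A$. Internally, any $a\in A$ yields a retraction of $\eta_A$, namely
$$LA\to L(A+1)\to A+1\xrightarrow{[\mathrm{id},\,a]}A,$$
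where the middle map is supplied by the hypothesis. An element $s\in CA$ provides the element $\varepsilon s\in A$, and so a retraction. It follows that $C\eta_A$ is monic.

Suppose $t\in CLA$ satisfies $C(L\eta_A)t=C(\eta_{LA})t$. By naturality of the counit, $\varepsilon t$ lies in the equalizer $A$. So there is a retraction $r$ of $\eta_A$, and
$$t=C(Lr)C(L\eta_A)t=C(Lr)C(\eta_{LA})t=C(\eta_A)C(r)t.$$
Thus $C$ preserves the equalizer, and is topological by Proposition 1.4. This proves (1) ⇒ (2). Proposition 1.5 gives (2) ⇒ (3).

Assume (3), and let $b\colon1\to B$. Let $P$ be the cospan
$$1\xrightarrow{\ \eta_Bb\ }LB\xleftarrow{\ \eta_B\ }B,$$
a diagram of subobjects of $LB$. In $\langle P\rangle B$, consider the germs $t=[\mathrm{id}_B]_b$ and $t'=[\mathrm{const}_b]_b$, both with domain $B$. Their images in $\langle P\rangle LB$ are equal, as we see by extending to the domain $LB$ and restricting to the domain $1$. Topological comonads preserve monomorphisms, so $t=t'$.

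Define $\omega\colon\langle P\rangle B\to\Omega$ as follows. On a germ $[f]_u$ with domain $B$, it is the truth value of "$f$ extends along $\eta_B$". On germs with either of the other domains, it is true. This respects the generating relations. Since $\omega(t')$ is true, so is $\omega(t)$, which is statement (1) for $B$.

In a Boolean topos, $LB\cong B+1$ retracts onto any pointed $B$. ∎

**Corollary 1.8.** *Let $C$ be a comonad on $\mathbf{Set}$.*

1. *$C$ is topological if and only if $\theta_A$ is surjective for every set $A$.*
2. *If $C=\langle P\rangle$ for a possibly large diagram $P$, then $C$ is topological if and only if, for all $U$ and $u\in P(U)$, there is $s\colon|P|\to P(U)$ with $[\mathrm{id}]_u=[s\pi_U]_u$.*
3. *$C$ is topological if and only if continuous maps from arbitrary comonads into $C$ are determined by their action on points.*

*Proof.* Nonempty sets are injective, and $C\varnothing=\varnothing$ because of the counit. So the first claim follows from Theorems 1.6 and 1.7. The second follows from (3), since $[f]_u=C(f)[\mathrm{id}]_u$.

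For the third, continuous maps from a comonad into a space are continuous functions on its underlying space [FCS, §3.1], so they are determined by points. Conversely, let $D$ be the pushout of the comonad map $\theta$ along itself, which is computed pointwise [FCS, §3.3]. The two coprojections $C\to D$ are the identity on points. They therefore correspond to two continuous maps $D\to C$ that are the identity on points, as recalled below. If these are equal, then every $\theta_A$ is surjective. ∎

# Part II: Ionads

## Background

We now work classically, with $\mathbf{Set}$ the category of sets in a Grothendieck universe. We use the following description of the 2-category $\mathbf{Cmd}^\natural$ of comonads on $\mathbf{Set}$ [FCS, §§II.1, II.3, 3.1]. Write $\Delta_f$ for reindexing along a function $f$, and $\Delta$ for the constant family functor.

An object is a set $X$ with a comonad $C$ on $\mathbf{Set}^X$ that preserves the terminal object and finite intersections. The corresponding comonad on $\mathbf{Set}$ is $\sum_xC_x\Delta$, where $C_x\colon\mathbf{Set}^X\to\mathbf{Set}$ are the components of $C$.

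A *continuous map* $(Y,I)\to(X,C)$ is a function $f\colon Y\to X$ with a transformation $\chi\colon\Delta_fC\Rightarrow I\Delta_f$ satisfying
$$\varepsilon\Delta_f\circ\chi=\Delta_f\varepsilon,\qquad\delta\Delta_f\circ\chi=I\chi\circ\chi C\circ\Delta_f\delta.\tag{4}$$
When $f$ is an identity, this is a comonad map $C\to I$.

A *specialization* $(f,\chi)\Rightarrow(g,\xi)$ is a transformation $\sigma\colon\Delta_fC\Rightarrow\Delta_g$ satisfying
$$I\sigma\circ\chi C\circ\Delta_f\delta=\xi\circ\sigma C\circ\Delta_f\delta.\tag{5}$$

A functor $\mathbf{Set}^X\to\mathbf{Set}$ is *small* if it is a small colimit of representables, or equivalently accessible [MP]. Accessible functors are closed under composition and small products.

Let $\kappa$ be an infinite regular cardinal or $\infty$. A functor is *$\kappa$-exact* if it preserves equalizers and products of fewer than $\kappa$ objects. Let $\mathbf{Ion}_\kappa\subseteq\mathbf{Cmd}^\natural$ be the full sub-2-category of comonads with small $\kappa$-exact components. Then $\mathbf{Ion}_\omega$ consists of the bounded ionads, and $\mathbf{Ion}_\infty\simeq\mathbf{Cat}$ [G1; FCS, §II.2]. An arbitrary *ionad* has left exact components, which need not be small.

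## 2. Underlying ionads

### 2.1 Reflecting functors

The *size* of an object of $\mathbf{Set}^X$ is the cardinality of its sum. Call a subobject $T\subseteq S$ *wide* if $T_x$ is nonempty whenever $S_x$ is. A wide subobject is a retract.

**Lemma 2.1.** *A functor $F\colon\mathbf{Set}^X\to\mathbf{Set}$ is small if and only if there is a cardinal $\lambda$ such that every element of every $FS$ comes from $FT$ for some $T\subseteq S$ of size at most $\lambda$. We may take $\lambda\geq|X|$ infinite and $T$ wide.*

*Proof.* The last assertion follows by enlarging $\lambda$ and $T$. Every $S$ is the $\lambda^+$-directed union of its subobjects of size at most $\lambda$, which gives necessity.

Conversely, the wide subobjects of size at most $\lambda$ form a directed poset. This poset is final among maps into $S$ from objects of size at most $\lambda$. The corresponding maps $FT\to FS$ are injective and jointly surjective. So $F$ is the left Kan extension of its restriction to an essentially small subcategory, and is small. ∎

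**Proposition 2.2.** *Every functor $F\colon\mathbf{Set}^X\to\mathbf{Set}$ admits an initial transformation $F\Rightarrow\widehat F$ to a small $\kappa$-exact functor.*

*Proof.* First suppose $F$ is small, say $F=\operatorname{colim}_{j\in J}\operatorname{Hom}(S_j,-)$. For each subgraph $K$ of $J$ with fewer than $\kappa$ vertices and edges, let $S_K$ be the limit of the $S_j$ over $K$. Put
$$\widehat F=\operatorname{colim}_K\operatorname{Hom}(S_K,-).$$
The poset of such $K$ is $\kappa$-directed, and has a greatest element if $\kappa=\infty$. So $\widehat F$ is small and $\kappa$-exact. For every $\kappa$-exact $G$,
$$\operatorname{Nat}(\widehat F,G)\cong\lim_KG(S_K)\cong\lim_K\lim_{j\in K}G(S_j)\cong\operatorname{Nat}(F,G).$$

Now let $F$ be arbitrary. Call $\phi\colon F\Rightarrow G$ *admissible* if $G$ is small and $\kappa$-exact. Let $F'$ be the quotient of $F$ identifying two elements when every admissible transformation identifies them. Each admissible $\phi$ factors uniquely through $F'$, so it suffices to prove that $F'$ is small.

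Let $\Omega=\Delta2$ be the subobject classifier of $\mathbf{Set}^X$. For each pair of elements of the set $F\Omega$ that some admissible transformation separates, choose one that does. The product of the chosen transformations is an admissible $\phi_0\colon F\Rightarrow G_0$ with the following property:

> Elements of $F\Omega$ identified by $\phi_0$ are identified by every admissible transformation.

Choose $\lambda$ for $G_0$ by Lemma 2.1. Given $a\in FS$, take a wide subobject $i\colon T\hookrightarrow S$ of size at most $\lambda$ such that $\phi_0(a)$ comes from $G_0T$. Let $r$ be a retraction of $i$.

The map $i$ is the equalizer of $\chi_T,\top\colon S\to\Omega$. So $\phi_0$ identifies $F(\chi_T)a$ with $F(\top)a$, and hence so does every admissible $\phi\colon F\Rightarrow G$. Since $G$ preserves this equalizer, $\phi(a)=G(i)c$ for some $c$. Then
$$\phi(F(ir)a)=G(iri)c=\phi(a).$$
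Thus $a$ and $F(i)F(r)a$ are equal in $F'S$. By Lemma 2.1, $F'$ is small. ∎

### 2.2 The coreflection

**Theorem 2.3.** *For every infinite regular $\kappa$, and for $\kappa=\infty$, the sub-2-category $\mathbf{Ion}_\kappa$ is coreflective in $\mathbf{Cmd}^\natural$. The counit is the identity on points.*

*Proof.* Given $(X,C)$, apply Proposition 2.2 to each $C_x$. We obtain an endofunctor $\widehat C$ of $\mathbf{Set}^X$ and a transformation $\nu\colon C\Rightarrow\widehat C$. Let $f\colon Y\to X$, and let $G\colon\mathbf{Set}^X\to\mathbf{Set}^Y$ have small $\kappa$-exact components. Arguing one component at a time, we find a bijection
$$-\circ\Delta_f\nu\colon\ \operatorname{Nat}(\Delta_f\widehat C,G)\ \cong\ \operatorname{Nat}(\Delta_fC,G).\tag{6}$$
The functors $G$ allowed here include reindexing functors and $\widehat C$, and they are closed under composition.

By (6), there are unique $\widehat\varepsilon\colon\widehat C\Rightarrow\mathrm{id}$ and $\widehat\delta\colon\widehat C\Rightarrow\widehat C\widehat C$ with
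$$\widehat\varepsilon\circ\nu=\varepsilon,\qquad\widehat\delta\circ\nu=(\nu*\nu)\circ\delta.$$
After precomposition with $\nu$, each comonad law for $\widehat C$ follows from the same law for $C$. So these laws hold, again by (6). Thus $(X,\widehat C)$ lies in $\mathbf{Ion}_\kappa$, and $\nu$ defines a continuous map $(X,\widehat C)\to(X,C)$.

Let $(Y,I)$ be in $\mathbf{Ion}_\kappa$. By (6), transformations $\chi'\colon\Delta_f\widehat C\Rightarrow I\Delta_f$ correspond to transformations $\chi=\chi'\circ\Delta_f\nu$. Precomposition with $\Delta_f\nu$ turns each side of (4) for $\chi'$ into the same side for $\chi$. This is immediate except for the last expression, where interchange gives
$$I\chi'\circ\chi'\widehat C\circ\Delta_f(\widehat\delta\circ\nu)=I\chi'\circ\chi'\widehat C\circ\Delta_f(\nu*\nu)\circ\Delta_f\delta=I\chi\circ\chi C\circ\Delta_f\delta.$$
By (6), $\chi'$ satisfies (4) if and only if $\chi$ does.

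Likewise, transformations $\sigma'\colon\Delta_f\widehat C\Rightarrow\Delta_g$ correspond to $\sigma=\sigma'\circ\Delta_f\nu$. The same interchange turns each side of (5) for $\sigma'$ into that side for $\sigma$. Hence composition with $\nu$ is an isomorphism of categories
$$\mathbf{Ion}_\kappa\big((Y,I),(X,\widehat C)\big)\cong\mathbf{Cmd}^\natural\big((Y,I),(X,C)\big).\qquad∎$$

Taking $\kappa=\infty$ recovers the coreflection onto $\mathbf{Cat}$ of [FCS]. Taking $\kappa=\omega$ gives the following.

**Corollary 2.4.** *Every comonad on $\mathbf{Set}$ has an underlying bounded ionad. This ionad has the same points and the same underlying category as the comonad, and it receives the same continuous maps from every topological space.*

*Proof.* Topological spaces, including the one-point space, are bounded ionads. The underlying category is the category of continuous maps from the point. ∎

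### 2.3 Unbounded ionads

An obstruction to removing boundedness comes from the following construction.

**Lemma 2.5.** *Suppose some left exact $F\colon\mathbf{Set}\to\mathbf{Set}$ is not small. Then there is a functor $H\colon\mathbf{Set}\to\mathbf{Set}$ preserving $1$ and finite intersections, together with the following data for each infinite cardinal $\lambda$:*

- *a nonempty set $S_\lambda$ and elements $b_\lambda,b'_\lambda\in HS_\lambda$;*
- *a transformation $\phi_\lambda\colon H\Rightarrow G_\lambda$ with $G_\lambda$ left exact, such that $\phi_\lambda(b_\mu)=\phi_\lambda(b'_\mu)$ if and only if $\mu\neq\lambda$.*

*Proof.* First, $F\varnothing=\varnothing$. Otherwise $F$ identifies the two maps $1\to2$. Applying $F$ to the selection map $A\times A\times2\to A$ then shows that each $FA$ has at most one element, so that $F$ is small.

By Lemma 2.1, choose $b_\lambda\in FS_\lambda$ that comes from no subset of size at most $\lambda$. In particular $|S_\lambda|>\lambda$. Define
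$$HA=FA+\{(\lambda,f)\mid f\colon S_\lambda\to A,\ |\operatorname{im}f|>\lambda\}.$$
This is a small set, since only cardinals $\lambda<|A|$ contribute. For $g\colon A\to B$, let $Hg$ act as $Fg$ on $FA$, and put
$$Hg(\lambda,f)=\begin{cases}(\lambda,gf)&\text{if }|\operatorname{im}gf|>\lambda,\\ F(gf)b_\lambda&\text{otherwise.}\end{cases}$$
This makes $H$ a functor with $H1=1$ and $H\varnothing=\varnothing$. Let $b'_\lambda=(\lambda,\mathrm{id})$.

To give a transformation $H\Rightarrow G$ is to give $\phi\colon F\Rightarrow G$ and images $c_\mu\in GS_\mu$ of the elements $b'_\mu$, subject to
$$G(f)c_\mu=\phi(F(f)b_\mu)\quad\text{whenever }|\operatorname{im}f|\leq\mu.\tag{7}$$
The choice $c_\mu=\phi(b_\mu)$ always satisfies (7). In particular there is a transformation $H\Rightarrow F$. Since $F$ preserves intersections and $F\varnothing=\varnothing$, it follows that $H$ preserves empty binary intersections. Every set functor preserves nonempty ones [T]. Also $H$ preserves monomorphisms, because each splits or has empty domain.

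Fix $\lambda$. Let $\mathcal E$ be the set of partitions of $S_\lambda$ into at most $\lambda$ parts, directed by refinement. Let $RA$ be the set of $\mathcal E$-indexed families in $A$, modulo agreement at all sufficiently fine partitions. This reduced power is left exact. So is $G_\lambda=RF$, and constant families give $\phi\colon F\Rightarrow G_\lambda$.

For each $E\in\mathcal E$, choose $s_E\colon S_\lambda\to S_\lambda$ collapsing every part to one of its elements. Put
$$c_\lambda=\big[(F(s_E)b_\lambda)_{E\in\mathcal E}\big],\qquad c_\mu=\phi(b_\mu)\ \text{ for }\mu\ne\lambda.$$
If $|\operatorname{im}f|\le\lambda$, then $fs_E=f$ for all $E$ refining the kernel of $f$. So (7) holds, and we obtain $\phi_\lambda$. Each $F(s_E)b_\lambda$ comes from a subset of size at most $\lambda$, and so differs from $b_\lambda$. Therefore $c_\lambda\neq\phi(b_\lambda)$. ∎

**Theorem 2.6.** *The following are equivalent.*

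1. *Ionads are coreflective in $\mathbf{Cmd}^\natural$.*
2. *Every ionad is bounded.*
3. *Every left exact functor $\mathbf{Set}\to\mathbf{Set}$ is small.*

*Proof.* Assume (3), and let $G\colon\mathbf{Set}^X\to\mathbf{Set}$ be left exact. Each $A\in\mathbf{Set}^X$ is naturally the pullback of $\Delta\sum_xA_x\to\Delta X\leftarrow1$. So $GA$ is naturally a fiber of $G\Delta(\sum_xA_x)\to G\Delta(X)$. Since $G\Delta$ is accessible, so is $G$. This proves (2), and Theorem 2.3 gives (2) ⇒ (1).

Suppose (3) fails, and take the data of Lemma 2.5. For a functor $M$ preserving $1$ and finite intersections, let $\operatorname{Gl}(M)$ be the Artin gluing comonad [W] on $\mathbf{Set}^{\{0,1\}}$:
$$(A_0,A_1)\longmapsto(A_0,\ A_1\times MA_0).$$
Its counit discards the factor $MA_0$ and its comultiplication duplicates it. It is an object of $\mathbf{Cmd}^\natural$, and an ionad when $M$ is left exact. Each $\phi_\lambda$ gives a continuous map $\operatorname{Gl}(G_\lambda)\to\operatorname{Gl}(H)$ that is the identity on points.

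If (1) held, all these maps would factor through a single ionad $(Z,J)$. Since $Z$ is small, there is a point $z\in Z$ and a large collection $\Lambda$ of cardinals whose factorizations send the point $1$ to $z$. Let $K=J_z\Delta$, a left exact endofunctor of $\mathbf{Set}$. Evaluating the continuous maps at constant families gives transformations
$$\mathrm{id}\times H\xRightarrow{\ \pi\ }K\xRightarrow{\ \psi_\lambda\ }\mathrm{id}\times G_\lambda\qquad(\lambda\in\Lambda)$$
with composite $\mathrm{id}\times\phi_\lambda$.

For $\mu\in\Lambda$, pick $s_\mu\in S_\mu$, and let $e_\mu\colon S_\mu\times S_\mu\to2$ be the characteristic function of the diagonal. Since $K$ preserves products, we may define
$$d_\mu=K(e_\mu)\big(\pi(s_\mu,b_\mu),\ \pi(s_\mu,b'_\mu)\big)\in K2.$$
The functor $\mathrm{id}\times G_\lambda$ preserves the pullback exhibiting the diagonal as $e_\mu^{-1}(\top)$. Hence $\psi_\lambda(d_\mu)$ is the element determined by $\top\colon1\to2$ if and only if $\phi_\lambda(b_\mu)=\phi_\lambda(b'_\mu)$, that is, if and only if $\mu\neq\lambda$. The elements $d_\mu$ are therefore pairwise distinct. This is impossible, since $K2$ is small. ∎

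**Remark 2.7.** Adámek, Koubek, and Trnková [AKT] prove that statement (3) is consistent with set theory. Reiterman [R] shows that it fails if there are arbitrarily large measurable cardinals. Granted the consistency of a universe with such cardinals, the usual axioms thus neither prove nor refute that ionads are coreflective in $\mathbf{Cmd}^\natural$.

# Appendix: Counterexamples

The criterion of Corollary 1.8(2) is strictly weaker than being a diagram of subsets.

**Counterexample A.1 (Non-injective topological subbasis).** Let $P$ be the monoid of all functions $2\to2$, acting on $2$. Its colimit is $1$. The constant function at $u$ fixes $u$, so $[\mathrm{id}]_u=[\mathrm{const}_u]_u$. Thus $\langle P\rangle$ is the one-point space.

The crude reflection in Theorem 1.6 is needed even for presheaf toposes.

**Counterexample A.2 (Non-topological subbasis).** In the topos $\mathbf{Set}^{\to}$ of functions, let $B$ be an inclusion $1\to2$. It has a global element. The terminal object is projective, so the internal existence of a retraction of $\eta_B$ would give an actual retraction. But the function $LB$ is surjective, as are all its retracts, and $B$ is not. By the proof of Theorem 1.7, the diagram of subobjects $1\to LB\leftarrow B$ has a density comonad that is not topological.

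In Corollary 1.8(1), no bound can be placed on the sets to be tested, even for comonads with one point.

**Counterexample A.3 (Non-topological identity-like comonad).** Fix a cardinal $n\geq2$. Let $CA$ be the quotient of $n\times A^n$ that identifies $(i,f)$ with $(j,g)$ whenever $f$ and $g$ are both non-injective and $f(i)=g(j)$. The indiscrete comonad structure descends to $C$, because $j\mapsto[j,f]$ is non-injective whenever $f$ is. We have $C1=1$, and $\theta_A$ is bijective for $|A|<n$. However, $\theta_n$ misses $[i,\mathrm{id}]$, so $C$ is not topological.

# References

[AKT] J. Adámek, V. Koubek, and V. Trnková. How large are left exact functors? *Theory Appl. Categ.* 8 (2001), 377–390.

[B] A. Blass. Exact functors and measurable cardinals. *Pacific J. Math.* 63 (1976), 335–346.

[FCS] A. D. Fairbanks, K. Carlson, and D. I. Spivak. Comonads as spaces. arXiv:2607.15091, 2026.

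[G1] R. Garner. Ionads. *J. Pure Appl. Algebra* 216 (2012). arXiv:0912.1415.

[G2] R. Garner. The costructure–cosemantics adjunction for comodels for computational effects. arXiv:2011.14520.

[GS] H. P. Gumm and T. Schröder. Coalgebras of bounded type. *Math. Structures Comput. Sci.* 12 (2002).

[J] P. T. Johnstone. *Sketches of an Elephant: A Topos Theory Compendium.* Oxford University Press, 2002.

[LP] F. E. J. Linton and R. Paré. Injectives in topoi, I: Representing coalgebras as algebras. In *Categorical Topology*, Lecture Notes in Math. 719, Springer, 1979.

[MP] M. Makkai and R. Paré. *Accessible Categories.* Contemp. Math. 104, Amer. Math. Soc., 1989.

[R] J. Reiterman. An example concerning set-functors. *Comment. Math. Univ. Carolinae* 12 (1971), 227–233.

[T] V. Trnková. Some properties of set functors. *Comment. Math. Univ. Carolinae* 10 (1969).

[W] G. Wraith. Artin glueing. *J. Pure Appl. Algebra* 4 (1974).
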